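\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\St}{St}

\begin{document}

\title{The chain-level intersection pairing and the stratified homotopy type of a PL pseudomanifold}
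\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The intersection of PL chains is strictly commutative, but it is defined only for chains in general position. McClure \cite{McC} showed that on a compact oriented PL manifold it forms a partial commutative DGA in the sense of Leinster \cite{Lei}. Friedman \cite[Theorem 1.1]{F09} extended this to the intersection chains of Goresky and MacPherson \cite{GM1}: for a compact oriented PL pseudomanifold and traditional perversities, they form a \emph{Leinster partial restricted commutative DGA}. His introduction also describes a program, joint with McClure and Wilson, with two aims. One is to connect the partial algebras of homeomorphic pseudomanifolds by a chain of weak equivalences, at least rationally. The other is to replace the rational partial algebra by an everywhere-defined one.

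In this paper we carry out that program, with invariance over the integers, and we then determine what the partial algebra remembers about the space. Once all perversities are allowed, and under normality and nilpotence hypotheses, it remembers exactly the stratified homotopy type.

\paragraph{Main results.}
A \emph{partial perverse algebra} has a complex $A(\bar p_1,\ldots,\bar p_k)$ for each list of perversities. This complex maps quasi-isomorphically to $A(\bar p_1)\otimes\cdots\otimes A(\bar p_k)$, and it is the domain of strictly commutative and associative products. A \emph{weak equivalence} is a homomorphism that is a quasi-isomorphism on every one of these complexes. We call $A$ \emph{strong} if its colimits over perversities form a Leinster partial restricted commutative DGA. See Section \ref{S: Leinster} for the definitions. We grade chains by codimension.

Our first theorem removes the restrictions from Friedman's. We need this generality for the other two.

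\begin{theorem}\label{T: exist}
Let $X$ be an oriented PL stratified pseudomanifold, possibly noncompact and possibly with strata of codimension one. The intersection pairing makes the complexes $I^{\bar p}C(X)$ of locally finite intersection chains, for arbitrary perversities $\bar p$, into a strong partial perverse algebra $G_X$. It is natural under restriction to open subsets. Its restrictions to codimensional and to traditional perversities are also strong.
\end{theorem}

\begin{theorem}\label{T: invariance}
Let $X$ and $X'$ be compact oriented PL stratified pseudomanifolds without strata of codimension one, and use traditional perversities.
\begin{enumerate}
\item If $X$ and $X'$ are homeomorphic, there are a strong partial perverse algebra $E$ over $\Z$ and weak equivalences $G_X\leftarrow E\to G_{X'}$.
\item There are an everywhere-defined perverse commutative DGA $B$ over $\Q$, a strong partial perverse algebra $E$ over $\Q$, and weak equivalences $G_X\otimes\Q\leftarrow E\to B$.
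\end{enumerate}
\end{theorem}

The homeomorphism need not respect the PL structures or the strata. Taking colimits in (1) gives homomorphisms of Leinster partial restricted commutative DGAs that induce isomorphisms on the homology of the underlying perverse chain complexes.

Write $X_j$ for the union of the $j$-dimensional strata. For a nonempty $J\subset\{0,\ldots,n\}$, the \emph{generalized homotopy link} $\Hol_J(X)$ is the space of maps $\Delta^J\to X$ that send a point into $X_j$ when $j$ is the largest index of a nonzero barycentric coordinate. For example, $\Hol_{\{j\}}(X)=X_j$.

\begin{theorem}\label{T: classify}
Let $X$ and $X'$ be compact oriented normal PL stratified pseudomanifolds of dimension $n$. Suppose that every component of every generalized homotopy link of $X$ and of $X'$ is nilpotent. Use all codimensional perversities. Then the following are equivalent:
\begin{enumerate}
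\item $X$ and $X'$ are stratified homotopy equivalent;
\item there are weak equivalences $G_X\leftarrow E\to G_{X'}$ with $E$ strong;
\item $G_X$ and $G_{X'}$ are connected by a chain of weak equivalences.
\end{enumerate}
\end{theorem}

In particular, two closed simply connected PL $n$-manifolds are homotopy equivalent if and only if McClure's partial algebras for them are weakly equivalent. Neither normality nor nilpotence can simply be omitted; see Remark \ref{R: sharp}.

\paragraph{Earlier work.}
Friedman \cite{F18} constructed the product of \emph{two} factors in the generality of Theorem \ref{T: exist}, and Friedman and McClure \cite{FM} identified the induced pairing on homology with the cup product. On the cochain side, Chataur, Saralegi-Aranguren, and Tanr\'e \cite{CST} constructed rational perverse minimal models and proved their topological invariance. Chataur and Cirici \cite{CC} put a perverse $E_\infty$ structure on the Deligne sheaves and characterized it by axioms. Section \ref{S: sheaves} is a variant of their uniqueness theorem, which in turn builds on \cite{GM2} and \cite[Section V.9]{Bo}.

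These results do not produce homomorphisms into the partial algebra of chains. We produce them in Theorem \ref{T: span}, which realizes an $E_\infty$ equivalence by chains in general position. For comparisons of partial algebras with $E_\infty$ algebras in the absence of perversities, see Kriz--May \cite{KM} and Wilson \cite{Wi}, and also \cite{Ma01}. The second new ingredient is Theorem \ref{T: links}, which extracts the cochains of all the homotopy links from the perverse algebra. Theorem \ref{T: classify} then follows from the stratified homotopy theory of Douteau and Waas \cite{DW} and a version for diagrams of Mandell's theorem \cite{Ma06} that integral cochains determine finite type nilpotent homotopy types.

Sections \ref{S: GP}--\ref{S: Leinster} prove Theorem \ref{T: exist}, Sections \ref{S: sheaves} and \ref{S: span} prove Theorem \ref{T: invariance}, and Section \ref{S: links} proves Theorem \ref{T: classify}. The extension of Mandell's theorem is in Appendix A.

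\section{Background}

\paragraph{Pseudomanifolds.}
We follow \cite{F20}. An $n$-dimensional PL stratified pseudomanifold has a filtration $X=X^n\supset\cdots\supset X^0\supset X^{-1}=\emptyset$ by closed PL subspaces. Each point of $X_s=X^s-X^{s-1}$ has a neighborhood that is filtered PL homeomorphic to $\R^s\times cL$, where $cL$ is the open cone on a compact PL stratified pseudomanifold $L$. We put $\Sigma=X^{n-1}$ and $M=X-\Sigma$. The manifold $M$ is dense, and we assume it oriented. The \emph{strata} are the components of the $X_s$, and those in $M$ are \emph{regular}. We call $X$ \emph{normal} if the regular part of the link of each singular point is connected.

A \emph{stratified homotopy equivalence} is a homotopy equivalence in which both maps and both homotopies preserve the codimension of the stratum containing a point. Triangulations are locally finite and have the $X^s$ as subcomplexes. We set $\dim\emptyset=-\infty$.

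\paragraph{Intersection chains.}
For a triangulation $K$, let $C^d(K)$ be the group of locally finite simplicial $(n-d)$-chains modulo those in $\Sigma$. It is a product of copies of $\Z$, one for each simplex of codimension $d$ not contained in $\Sigma$. Let $C(X)$ be the direct limit under subdivision.

Suppose that $N$ is an oriented PL manifold and that $A\supset B$ are closed subpolyhedra of codimensions at least $d$ and $d+1$. Duality gives
\begin{equation}\label{E: duality}
\{\xi\in C^d(N): |\xi|\subset A,\ |d\xi|\subset B\}\cong H^d(N-B,N-A).
\end{equation}
We take all signs from the right side. Thus the differential $d$ is the connecting homomorphism, and the cross product is the cohomological one, as in \cite[Appendix A]{F09}. The complex $C(X)$ inherits these conventions from its embedding in $C(M)$.

A \emph{perversity} is any integer-valued function on the strata that vanishes on the regular ones. A \emph{codimensional} perversity is given by a function of the codimension. It is \emph{traditional} if $\bar p(1)=\bar p(2)=0$ and $\bar p(\kappa)\le\bar p(\kappa+1)\le\bar p(\kappa)+1$. A simplex $\sigma\not\subset\Sigma$ is \emph{$\bar p$-allowable} if
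\[
\dim(\sigma\cap S)\le\dim S-\codim\sigma+\bar p(S)
\]
for each stratum $S$. The complex $I^{\bar p}C(X)$ consists of the $\xi\in C(X)$ such that all simplices of $\xi$ and $d\xi$ are allowable. Its cohomology is finitely generated when $X$ is compact.

We use the standard local calculation. See \cite[Chapter II]{Bo}, and for general perversities \cite{F10}, \cite[Chapter 6]{F20}, and \cite{FM}. The assignment $V\mapsto I^{\bar p}C(V)$ is a cohomologically constructible complex of soft sheaves $\mc I^{\bar p}$ that resolves $\Z$ on $M$. On a distinguished neighborhood of a point of a singular stratum $S$, the cohomology is computed by the chains $\R^s\times c\eta$, which form the complex $\tau_{\le\bar p(S)}I^{\bar p}C(L)$. When $S$ is removed from the neighborhood, it is computed by $I^{\bar p}C(L)$. Consequently $\mc F=\mc I^{\bar p}$ satisfies, for each singular stratum $i:S\to X$,
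\begin{align}
\mc H^d(i^*\mc F)&=0\quad\text{for } d>\bar p(S),\tag{S}\\
\mc H^d(i^!\mc F)&=0\quad\text{for } d\le\bar p(S)+1.\tag{C}
\end{align}

\paragraph{Algebras over operads.}
Let $D(R)$ be the derived $\infty$-category of a commutative ring $R$. For a colored operad $\mc O$ in sets, $\Alg_{\mc O}(D(R))$ is the $\infty$-category of algebras of \cite{HA}. We use Hinich's rectification theorem \cite[Theorem 4.1.1]{Hi}. Suppose that the $R$-linearization of $\mc O$ is $\Sigma$-cofibrant. Suppose also that it is \emph{admissible}, meaning that strict algebras in complexes have a model structure with the quasi-isomorphisms as weak equivalences and the surjections as fibrations. Then this model category presents $\Alg_{\mc O}(D(R))$. Both hypotheses always hold for $R=\Q$.

\section{Stratified general position}\label{S: GP}

\subsection{Domains and statements}

Let $I$ be a finite set and $P=(\bar p_i)_{i\in I}$ a family of perversities. Let $\mc J$ be a collection of subsets of $I$ that contains all sets with at most one element and is closed under taking subsets. It records which factors we wish to be able to intersect.

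\begin{definition}
A tuple $(\sigma_i)_{i\in I}$ of simplices not contained in $\Sigma$ is \emph{$(P,\mc J)$-general} if, for each $J\in\mc J$ and each stratum $S$,
\begin{equation}\label{E: general}
\dim\Big(S\cap\bigcap_{i\in J}\sigma_i\Big)\le\dim S-\sum_{i\in J}\big(\codim\sigma_i-\bar p_i(S)\big).
\end{equation}
Let $G_K(P;\mc J)$ consist of the $\xi\in C(K)^{\otimes I}$ such that every tuple with nonzero coefficient in $\xi$ or $d\xi$ is $(P,\mc J)$-general. The \emph{domain} $G(P;\mc J)\subset C(X)^{\otimes I}$ is the union of these over all $K$. We omit $\mc J$ when it contains every subset of $I$.
\end{definition}

These are subcomplexes. Membership does not depend on $K$, because a tuple is general exactly when all the tuples into which it subdivides are general.

\begin{remark}
On a compact manifold, $G(P)$ is McClure's domain. In the setting of \cite{F09}, it contains the domain $G_k^P$ used there. Indeed, \eqref{E: general} follows from allowability together with general position in $S^J\times M^{I-J}$ for the diagonal that identifies the coordinates in $J$.
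\end{remark}

\begin{theorem}\label{T: dense}
The complex $G(P;\mc J)$ is contained in $\bigotimes_i I^{\bar p_i}C(X)$, and the inclusion is a quasi-isomorphism. More generally, for any set $\mc Q$ of families $P$, ordered componentwise, the map
\[
\colim_{P\in\mc Q}G(P;\mc J)\to\colim_{P\in\mc Q}\bigotimes_i I^{\bar p_i}C(X)
\]
is a quasi-isomorphism.
\end{theorem}

The posets $\mc Q$ that we need are not directed, so the second statement is not a formal consequence of the first. We begin with a version of McClure's splitting lemma \cite[Section 11]{McC}.

\begin{lemma}\label{L: split}
For data $(P,\mc J)$ and $(P',\mc J')$ on disjoint sets $I$ and $I'$,
\[
G(P\amalg P';\mc J\cup\mc J')=G(P;\mc J)\otimes G(P';\mc J').
\]
\end{lemma}

\begin{proof}
The right side is clearly contained in the left. For the converse, fix $K$. If $F$ is torsion free, then $F\otimes\prod\Z\to\prod F$ is injective, as one sees by passing to finitely generated subgroups of $F$. In particular, a tensor of chains is determined by its coefficients.

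Let $\xi$ lie in the left side. For an $I'$-tuple $\tau$, let $\xi_\tau\in C(K)^{\otimes I}$ be the coefficient of $\tau$ in $\xi$. Its tuples are $(P,\mc J)$-general. So are those of $d(\xi_\tau)$, which differs from $(d\xi)_\tau$ by a finite combination of other $\xi_{\tau'}$. Thus $\xi_\tau\in G_K(P;\mc J)$.

The quotient $F=C(K)^{\otimes I}/G_K(P;\mc J)$ is torsion free, so $\xi$ maps to zero in $F\otimes C(K)^{\otimes I'}$. Hence $\xi\in G_K(P;\mc J)\otimes C(K)^{\otimes I'}$. Similarly, $\xi\in C(K)^{\otimes I}\otimes G_K(P';\mc J')$. Both quotients are flat, so these two subgroups intersect in $G_K(P;\mc J)\otimes G_K(P';\mc J')$.
\end{proof}

\subsection{Proof of Theorem \ref{T: dense}}

As in \cite{McC,F09}, we move one factor at a time. Let $I=\{1,\ldots,k\}$. Let $\mc J_j$ consist of the singletons and the members of $\mc J$ contained in $\{1,\ldots,j\}$. Then $\mc J_k=\mc J$, and $G(P;\mc J_0)=\bigotimes I^{\bar p_i}C(X)$ by Lemma \ref{L: split}.

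\begin{lemma}\label{L: operators}
For each $K$ there are a chain map $g:C(K)\to C(X)$ and a homotopy $h$, with $1-g=dh+hd$, that have the following property. If $g_j$ and $h_j$ denote their actions on the $j$th tensor factor, then for all $P$ and $\mc J$,
\[
g_jG_K(P;\mc J_{j-1})\subset G(P;\mc J_j),\qquad h_jG_K(P;\mc J_l)\subset G(P;\mc J_l)\quad(l=j-1,\,j).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T: dense}, assuming the lemma]
It suffices to show that each map
\[
\iota:\colim_{\mc Q} G(P;\mc J_j)\to\colim_{\mc Q} G(P;\mc J_{j-1})
\]
is a quasi-isomorphism. Colimits commute with each other, so any finite set of elements and equations comes from a single $K$. The operators $g_j$ and $h_j$ for that $K$ do not depend on $P$, so they pass to the colimits over $\mc Q$.

A cycle $\xi$ of the target equals $\iota g_j\xi+dh_j\xi$, which proves surjectivity. If a cycle $\xi$ of the source has $\iota\xi=d\eta$, then $\xi=d(g_j\eta+h_j\xi)$, which proves injectivity.
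\end{proof}

The operators come from the following form of the moving result in \cite[Section 3]{F09}. The proof there modifies a construction of McCrory \cite{Mc78}; we give a direct one below.

\begin{proposition}\label{P: move}
For each $K$ there is a proper PL map $\phi:X\times[0,1]\to X$ such that $\phi(x,0)=x$, each path $\phi(x,\cdot)$ stays in one stratum, and
\begin{align*}
\dim(\phi(\sigma\times1)\cap\tau\cap S)&\le\dim(\sigma\cap S)+\dim(\tau\cap S)-\dim S,\\
\dim(\phi(\sigma\times(0,1])\cap\tau\cap S)&\le\dim(\sigma\cap S)+\dim(\tau\cap S)-\dim S+1
\end{align*}
for all simplices $\sigma,\tau$ of $K$ and all strata $S$.
\end{proposition}

These inequalities hold automatically with $X$ in place of $\tau$.

\begin{proof}[Proof of Lemma \ref{L: operators}]
Let $g$ be induced by $\phi(\cdot,1)$ and $h$ by $\phi$. Then $|g\sigma|\subset\phi(\sigma\times1)$ and $|h\sigma|\subset\sigma\cup\phi(\sigma\times(0,1])$.

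Let $(\sigma_i)$ be $(P,\mc J_{j-1})$-general. Only the inequalities with $j\in J$ are affected by changing $\sigma_j$. For such a $J\in\mc J_j$, put $\tau=\bigcap_{i\in J-\{j\}}\sigma_i$, and let $b$ be the right side of \eqref{E: general}. Both $J-\{j\}$ and $\{j\}$ lie in $\mc J_{j-1}$, so
\[
\dim(\sigma_j\cap S)+\dim(\tau\cap S)-\dim S\le b.
\]
Hence replacing $\sigma_j$ by a simplex of $g\sigma_j$ gives a $(P,\mc J_j)$-general tuple.

A simplex $\rho$ of $h\sigma_j$ has codimension one less than $\sigma_j$, so the bound required for it is $b+1$. We have
\[
\dim(\rho\cap\tau\cap S)\le\max\big(b+1,\ \dim(\sigma_j\cap\tau\cap S)\big).
\]
Thus $h_j$ preserves the inequality for $J$ whenever it held originally. The conditions on differentials follow from $dg_j=g_jd$ and $dh_j=1-g_j-h_jd$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: move}]
Let $v\in X_s$ be a vertex of the barycentric subdivision of $K$, and let $N$ be its closed star there. The sets $N\cap X^i$ with $i\ge s$ are subcones of $N$. By the PL invariance of stars \cite[Chapter 2]{RS}, there is a PL homeomorphism $N\cong D^s\times\bar cL$, where $D^s=[-1,1]^s$ and $\bar cL$ is the closed cone, that identifies the open star $\mathring N$ with $\mathring D^s\times cL$ as a filtered space. Call $\mathring N\cap X^s\cong\mathring D^s$ the \emph{core} of $N$. The cores cover $X$, since each point lies in the core belonging to the barycenter of its carrier.

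Say that a stratum-preserving homotopy $\phi$ is \emph{good over} $Z\subset X$ if
\[
\dim\big(A\cap\phi^{-1}(\tau\cap S\cap Z)\big)\le\dim\big(A\cap(S\times[0,1])\big)+\dim(\tau\cap S)-\dim S
\]
for all $\tau$ and $S$ and all $A$ of the form $\sigma\times1$ or $\sigma\times(0,1]$. We start with the projection $X\times[0,1]\to X$ and make it good over $X$.

First we make a given $\phi$ good over one core. Let $W=\phi^{-1}(N)$, a compact polyhedron, and write $\phi|_W=(u,w)$ with $u:W\to D^s$. Let $W_0$ be the union of $\phi^{-1}(N-\mathring N)$ and $W\cap(X\times0)$. Triangulate $W$ so that $u$ is linear on simplices, $W_0$ is a full subcomplex, and the intersections of $W$ with all $\sigma\times1$ and $\sigma\times[0,1]$ are subcomplexes. Define $u'$ by choosing new values in $\mathring D^s$ at the vertices outside $W_0$ and extending linearly.

By convexity $u'(W-W_0)\subset\mathring D^s$. Hence $(u',w)$ sends each point into the same stratum as before. It agrees with $\phi$ on $W_0$, so it extends by $\phi$ outside $W$. On an open simplex $\alpha$ of $W-W_0$, evaluation of $u'$ is a submersion as a function of the new vertex values. By parametric transversality, almost every choice makes all the maps $u'|_\alpha$ transverse to a given finite family of affine subspaces of $\R^s$. If the core lies in $S$, its intersection with $\tau$ is contained in finitely many affine subspaces of dimension at most $\dim(\tau\cap S)$. So almost every choice makes the new homotopy good over the core. Nothing has changed over $X-\mathring N$.

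Now run through the pairs $(s,t)$ in lexicographic order. At stage $(s,t)$, treat simultaneously the barycenters of all $t$-simplices of $K$ whose interiors lie in $X_s$. Their open stars are disjoint, and they meet $X^s$ only in their cores. Hence goodness over the earlier cores is retained. There are finitely many stages, and each moves points only within the members of a locally finite family of compact sets. The result is therefore proper and PL.
\end{proof}

\section{Intersection pairings}\label{S: pairing}

We define products by pulling back along diagonals, following \cite{GM1,McC,F09}. Let $a:N'\to N$ be a PL map of oriented manifolds. Suppose that $\xi\in C^d(N)$ and that $a^{-1}|\xi|$ and $a^{-1}|d\xi|$ have codimensions at least $d$ and $d+1$. Then \eqref{E: duality} and pullback in cohomology define $a^*\xi\in C^d(N')$, supported in $a^{-1}|\xi|$.

Any larger pair $(A,B)$ gives the same chain, provided that it and its preimage satisfy the codimension bounds. So the usual naturality properties of cohomology show that $a^*$ is additive and commutes with $d$ and with cross products. They also give $b^*a^*\xi=(ab)^*\xi$ whenever $a^*\xi$ and $(ab)^*\xi$ are defined.

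The cross product is an injection $\xi\mapsto\xi^\times$ of $C(X)^{\otimes I}$ into $C(M^I)$. A map of finite sets $f:I\to I'$ gives a generalized diagonal $\Delta_f:M^{I'}\to M^I$. For $\xi\in G(P)$, the inequalities \eqref{E: general} on the regular strata say that $\xi^\times$ can be pulled back along each $\Delta_f$.

Let $\mu(\xi)$ be the pullback when $I'$ is a point. If $\xi\in G_K(P)$, the preimages of the two supports are intersections of $M$ with subcomplexes of $K$, so $\mu(\xi)\in C(K)$. This is the intersection product. For $I=\emptyset$ it sends $1\in\Z$ to the fundamental chain $\Gamma$.

Write $f:P\to Q$ if $Q=(\bar q_j)_{j\in I'}$ and $\sum_{f(i)=j}\bar p_i\le\bar q_j$ for all $j$.

\begin{proposition}\label{P: functor}
Let $f:P\to Q$, and suppose that $f^{-1}(J)\in\mc J$ for all $J\in\mc J'$. There is a unique chain map $f_*:G(P;\mc J)\to G(Q;\mc J')$ with $(f_*\xi)^\times=\Delta_f^*\xi^\times$. These maps are compatible with composition, disjoint union, and restriction to open subsets of $X$.
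\end{proposition}

\begin{proof}
The fibers of $f$ lie in $\mc J$, so Lemma \ref{L: split} gives $G(P;\mc J)\subset\bigotimes_jG(P|_{f^{-1}(j)})$. Let $f_*$ be the restriction of $\bigotimes_j\mu$. This is a chain map to $C(X)^{\otimes I'}$. It satisfies the stated formula because pullbacks commute with cross products.

Let $\xi$ be homogeneous, and let $(\tau_j)$ be a tuple of $f_*\xi$. By the statement about supports, there is a tuple $(\sigma_i)$ of $\xi$ with $\tau_j\subset\bigcap_{f(i)=j}\sigma_i$ for all $j$. On the regular strata, \eqref{E: general} gives $\codim\tau_j\ge\sum_{f(i)=j}\codim\sigma_i$. The total degrees agree, so all of these are equalities. For $J\in\mc J'$ we now have
\begin{align*}
\dim\Big(S\cap\bigcap_{j\in J}\tau_j\Big)
&\le\dim S-\sum_{i\in f^{-1}(J)}(\codim\sigma_i-\bar p_i(S))\\
&\le\dim S-\sum_{j\in J}(\codim\tau_j-\bar q_j(S)).
\end{align*}
The same argument applies to $df_*\xi=f_*d\xi$, so $f_*\xi\in G(Q;\mc J')$.

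The compatibilities follow from those for pullbacks and from the injectivity of the cross product. For restriction, note also that \eqref{E: general} is inherited by open subsets.
\end{proof}

\section{The Leinster partial algebra structure}\label{S: Leinster}

Fix a set $\mf P$ of perversities. Let $\mc O$ be the operad whose colors are the elements of $\mf P$, with one operation $(\bar p_i)_{i\in I}\to\bar q$ if $\sum\bar p_i\le\bar q$ and none otherwise. A strict $\mc O$-algebra in complexes is a \emph{perverse commutative DGA}. The monoidal envelope $\Phi_{\mc O}$ is the category of families $P$ in $\mf P$ and maps $f:P\to Q$, under disjoint union.

\begin{definition}
A \emph{partial $\mc O$-algebra}, or \emph{partial perverse algebra}, is a colax symmetric monoidal functor $A$ from $\Phi_{\mc O}$ to complexes of torsion-free abelian groups whose structure maps
\[
A(P\amalg Q)\to A(P)\otimes A(Q),\qquad A(\emptyset)\to\Z
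\]
are quasi-isomorphisms. A \emph{homomorphism} is a monoidal natural transformation. It is a \emph{weak equivalence} if it is a quasi-isomorphism on each $A(\bar p)$, and hence on each $A(P)$.
\end{definition}

The same definition applies over $\Q$ and to other colored operads in sets. A strict algebra $B$ gives the partial algebra $P\mapsto\bigotimes B(\bar p_i)$.

Localization from torsion-free complexes to $D(\Z)$ is symmetric monoidal, and it inverts the structure maps. So a partial algebra $A$ functorially determines a symmetric monoidal functor $\Phi_{\mc O}\to D(\Z)$. By \cite[Section 2.2.4]{HA}, this is an object
\[
[A]\in\Alg_{\mc O}(D(\Z)).
\]
Weak equivalences become equivalences.

To compare with \cite{F09}, let $\mf P$ consist of all, all codimensional, or all traditional perversities. Whenever $\sum\bar p_i\le\bar r$, each partial sum $a$ has a least upper bound $\lceil a\rceil$ in $\mf P$, and replacing $a$ by $\lceil a\rceil$ keeps the total at most $\bar r$. In the first two cases $\lceil a\rceil=a$. In the third, $\lceil a\rceil(\kappa)=\max_{\kappa\le\lambda\le n}(a(\lambda)-\lambda+\kappa)$; see \cite[Section 4.3]{F09}. Put
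\[
A_I^{\bar r}=\colim_{\sum_{i\in I}\bar p_i\le\bar r}A(P).
\]
This is functorial in $I$: for $f:I\to I'$, use $\bar q_j=\lceil\sum_{f(i)=j}\bar p_i\rceil$.

Hovey's product \cite{Ho} is $(D\boxtimes D')^{\bar r}=\colim_{\bar p+\bar q\le\bar r}D^{\bar p}\otimes D'^{\bar q}$. The least upper bounds identify the iterated colimit $(A_I\boxtimes A_{I'})^{\bar r}$ with the single colimit of $A(P)\otimes A(Q)$ over the pairs of total perversity at most $\bar r$. So the structure maps of $A$ induce maps
\[
\zeta:A_{I\amalg I'}\to A_I\boxtimes A_{I'},
\]
which inherit naturality, associativity, commutativity, and unitality. We call $A$ \emph{strong} if every $\zeta$ is a quasi-isomorphism. Then $I\mapsto A_I$ is a Leinster partial restricted commutative DGA as defined in \cite[Section 5]{F09}.

\begin{proof}[Proof of Theorem \ref{T: exist}]
Put $G_X(P)=G(P)$. By Proposition \ref{P: functor} this is a functor, natural under restriction. Lemma \ref{L: split} gives inclusions $G(P\amalg Q)\subset G(P)\otimes G(Q)$, and $G(\emptyset)=\Z$. The coherence diagrams commute because all their terms are subcomplexes of tensor powers of $C(X)$.

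By Lemma \ref{L: split}, both sides of each inclusion have the form $G(P\amalg Q;\mc J)$. Theorem \ref{T: dense} and the two-out-of-three property show that the inclusion is a quasi-isomorphism, and that it remains one after taking any of the colimits above.
\end{proof}

\section{The intersection pairing as a sheaf of algebras}\label{S: sheaves}

The assignment $V\mapsto[G_V]$ is a presheaf of $\mc O$-algebras on $X$. Its underlying presheaves satisfy descent, because the $\mc I^{\bar p}$ are bounded complexes of soft sheaves. It is therefore an $\mc O$-algebra $\mc A_X$ in the derived $\infty$-category of sheaves on $X$, and its global sections are $[G_X]$.

Let $\underline\Z$ be the constant algebra with value $\Z$ in every perversity. On open subsets of $M$, the maps $1\mapsto\Gamma^{\otimes I}$ form a homomorphism of partial algebras. They give an equivalence $\underline\Z\simeq\mc A_X|_M$.

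\begin{proposition}\label{P: rigid}
Let $\mc B$ and $\mc A$ be $\mc O$-algebras of sheaves on $X$. Suppose that each $\mc B(\bar p)$ satisfies \textup{(S)} and each $\mc A(\bar p)$ satisfies \textup{(C)}. Then restriction is an equivalence
\[
\Map(\mc B,\mc A)\to\Map(\mc B|_M,\mc A|_M).
\]
The same holds for maps of complexes of sheaves in a single perversity.
\end{proposition}

\begin{proof}
We start with complexes $\mc F$ and $\mc F'$ satisfying (S) and (C), respectively. Let $U_s=X-X^{s-1}$, and let $i:X_s\to U_s$ be the closed inclusion. The fiber of the restriction of $R\mathrm{Hom}(\mc F,\mc F')$ from $U_s$ to $U_{s+1}$ is $R\mathrm{Hom}(i^*\mc F,i^!\mc F')$. By (S) and (C), its cohomology lies in degrees at least $2$. So each restriction is an equivalence of mapping spaces.

By adjunction, the proposition follows when $\mc B$ is the free algebra on a family $\mc F(\bar p)$ satisfying (S). Such a free algebra satisfies (S) again. Indeed, its value at $\bar q$ is a homotopy colimit of derived tensor products $\bigotimes\mc F(\bar p_i)$ with $\sum\bar p_i\le\bar q$. Upper bounds on cohomological degree add under derived tensor products and are preserved by homotopy colimits.

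A general $\mc B$ is the realization of its monadic bar resolution, whose terms are thus free on families satisfying (S). Restriction to $M$ preserves free algebras and realizations, so the result follows.
\end{proof}

\begin{corollary}\label{C: invariance}
There is an equivalence $[G_X]\simeq[G_{X'}]$ in each of the following cases:
\begin{enumerate}
\item $X$ and $X'$ are homeomorphic and have no strata of codimension one, and the perversities are traditional;
\item $X$ and $X'$ are stratified homotopy equivalent, and the perversities are codimensional.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Identify the two spaces. For a traditional perversity, the Deligne sheaf is independent of the stratification up to isomorphism in the derived category \cite[Section 4]{GM2}, \cite[Section V.4]{Bo}. So each $\mc A_{X'}(\bar p)$ satisfies (S) and (C) for the strata of $X$, and its restriction to $M$ is isomorphic to $\Z$.

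Traditional perversities are nonnegative, so $\underline\Z$ is the initial algebra. In each perversity, the map $\underline\Z\to\mc A_{X'}|_M$ is multiplication by a locally constant integer. This integer is $\pm1$ on the dense set of points that are regular for both stratifications, and hence on all of $M$. Thus $\mc A_X|_M\simeq\mc A_{X'}|_M$. By Proposition \ref{P: rigid}, this equivalence and its inverse extend to inverse equivalences over $X$. Now take global sections.

(2) Let $a:X\to X'$ be continuous and preserve codimensions. Then $a^*\mc A_{X'}$ satisfies (S) and restricts to $\underline\Z$ on $M$. The identity of $\underline\Z$ extends to a map $a^*\mc A_{X'}\to\mc A_X$, which induces $a^\#:[G_{X'}]\to[G_X]$. By uniqueness of extensions, $a^\#$ is functorial on cohomology.

For the projection $\pi:X\times\R\to X$, the algebra $\pi^*\mc A_X$ also satisfies (C), so $\pi^\#$ is an equivalence. All the inclusions $X\times t\subset X\times\R$ therefore induce the same map on cohomology. It follows that stratified homotopic maps agree on cohomology, and so $a^\#$ is an equivalence when $a$ is a stratified homotopy equivalence.
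\end{proof}

\section{Realizing equivalences by chains in general position}\label{S: span}

\begin{theorem}\label{T: span}
Let $X$ and $X'$ be compact and of dimension $n$. Let $\mf P$ consist of all traditional or all codimensional perversities.
\begin{enumerate}
\item If $[G_X]\simeq[G_{X'}]$, there are weak equivalences $G_X\leftarrow E\to G_{X'}$ with $E$ strong.
\item If $B$ is a perverse commutative DGA over $\Q$ and $[G_X\otimes\Q]\simeq[B]$, there are weak equivalences $G_X\otimes\Q\leftarrow E\to B$ with $E$ strong.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T: invariance}, assuming Theorem \ref{T: span}]
Part (1) follows from Corollary \ref{C: invariance}. For part (2), Hinich's theorem over $\Q$ provides a strict algebra $B$ with $[B]\simeq[G_X\otimes\Q]$.
\end{proof}

We build $E$ one generator at a time, like a Sullivan model. A chain cannot usually be intersected with itself, so each generator will carry a label, and only generators with disjoint labels will be multiplied. The idea of obtaining commutativity from disjointness is familiar from diagrams over finite sets and injections \cite{RiS} and from Schwede's parsummable categories \cite{Sch}.

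\subsection{Labeled algebras}

A \emph{label} is a finite nonempty subset of $\N$. Let $\Lambda$ be the free graded commutative algebra on a finite or infinite sequence $e_1,e_2,\ldots$, exterior on the odd generators. Each $e_k$ has a degree in $\Z$, a perversity $\bar p(e_k)\in\mf P$, and a label $\ell(e_k)$. The perversity $\bar p(m)$ of a monomial is the sum of those of its factors. A monomial is \emph{separated} if its factors have pairwise disjoint labels. Let $L(T,\bar p)$ be the span of the separated monomials of perversity at most $\bar p$ whose labels all lie in the label $T$.

We call $\Lambda$ a \emph{labeled algebra} if it has a differential for which each $de_k$ involves only earlier generators and lies in $L(\ell(e_k),\bar p(e_k))$. In that case define
\[
E(P)=\operatorname{span}\Big\{\bigotimes_{i\in I}m_i:\ \prod_i m_i\text{ is separated and }\bar p(m_i)\le\bar p_i\Big\}\subset\Lambda^{\otimes I}.
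\]
The differential does not enlarge labels or perversities, so $L(T,\bar p)$ and $E(P)$ are complexes. Multiplication and the inclusions $E(P\amalg Q)\subset E(P)\otimes E(Q)$ make $E$ a colax symmetric monoidal functor on $\Phi_{\mc O}$. We also use the word homomorphism for monoidal transformations out of such a functor.

\begin{lemma}\label{L: E partial}
If $L(T,\bar p)\to L(T',\bar p)$ is a quasi-isomorphism for all $T\subset T'$ and all $\bar p$, then $E$ is a strong partial perverse algebra.
\end{lemma}

\begin{proof}
We use the tensors of separated monomials as basis elements. Give $e_k$ weight $2^k$, and add weights over all factors. The differential strictly lowers weight.

Consider a diagram of inclusions of subcomplexes spanned by basis elements, indexed by a poset. Suppose that, for each basis element, the poset of indices at which it occurs is empty or contractible. Then the colimit is the sum of the subcomplexes, and the homotopy colimit maps quasi-isomorphically to it. To see this, filter by weight. Each graded piece is a sum of diagrams that are $\Z$ on a contractible upward closed subposet and zero elsewhere, and for these the claim is clear.

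Apply this first to the subcomplexes $\bigotimes L(T_i,\bar p_i)$, indexed by the families $(T_i)$ of pairwise disjoint labels. Their sum is $E(P)$. A basis element occurs exactly when $T_i\supset T_i^0$ for certain pairwise disjoint, possibly empty, finite sets $T_i^0$. Given finitely many such families, choose distinct numbers $a_i$ that appear in none of them. The inclusions
\[
T_i\subset T_i\cup\{a_i\}\supset T_i^0\cup\{a_i\}
\]
contract that finite subposet. So the poset of such families is contractible. Taking all $T_i^0$ empty shows that the whole indexing poset is contractible as well.

All maps in the diagram are quasi-isomorphisms. Hence each inclusion $\bigotimes L(T_i,\bar p_i)\to E(P)$ is a quasi-isomorphism. By two-out-of-three, so is $E(P\amalg Q)\to E(P)\otimes E(Q)$.

Next apply the observation to $E(P\amalg Q)$ and to $E(P)\otimes E(Q)$, indexed by the pairs of total perversity at most $\bar r$. The set of pairs at which a basis element occurs is finite and closed under pointwise minima. So it is empty or has a least element. Both colimits are therefore homotopy colimits, and $\zeta$ is a quasi-isomorphism.
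\end{proof}

\begin{lemma}\label{L: extend}
Let $\Lambda$ have finitely many generators, and let $\alpha:E\to G_X$ be a homomorphism. Let $\Lambda'$ be a labeled algebra obtained by adjoining one generator $e$, of perversity $\bar p$, with $de=z$. Suppose that $y\in I^{\bar p}C(X)$ satisfies $dy=\alpha(z)$. Then $\alpha$ extends to a homomorphism $\alpha':E'\to G_X$ such that $\alpha'(e)-y$ is a boundary in $I^{\bar p}C(X)$.
\end{lemma}

\begin{proof}
Choose $K$ so that $y$ and all the $\alpha(e_k)$ are simplicial. With $g$ and $h$ as in Lemma \ref{L: operators}, put
\[
\alpha'(e)=y-dhy=gy+h\alpha(z).
\]
That lemma, for one factor, gives $hy\in I^{\bar p}C(X)$.

Let $e_{k_1}\cdots e_{k_r}e$ be separated. Put $u=\alpha(e_{k_1})\otimes\cdots\otimes\alpha(e_{k_r})$, and let $P$ list the perversities of these $r$ generators. Then $u\otimes y\in G(P)\otimes I^{\bar p}C(X)$. Also $u\otimes\alpha(z)\in G(P\amalg\bar p)$, since it is the image of $e_{k_1}\otimes\cdots\otimes e_{k_r}\otimes z\in E(P\amalg\bar p)$. Applying Lemma \ref{L: operators} in the last factor gives $u\otimes\alpha'(e)\in G(P\amalg\bar p)$.

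Thus for every separated set of generators of $\Lambda'$, the tensor product of the images lies in the domain. Define $\alpha'(\bigotimes m_i)$ by applying $f_*$ to this tensor product, where $f$ sends each generator to the index of the monomial containing it. By Proposition \ref{P: functor}, this is natural and monoidal. It commutes with $d$ because $d\alpha'(e)=\alpha(z)$ and the $f_*$ are chain maps.
\end{proof}

\subsection{Proof of Theorem \ref{T: span}}

Let $\mc N$ be the operad whose colors are the pairs $(T,\bar p)$ of a label and a perversity. It has one operation $((T_i,\bar p_i))_i\to(T,\bar p)$ if the $T_i$ are pairwise disjoint subsets of $T$ and $\sum\bar p_i\le\bar p$, and none otherwise. Forgetting labels gives a map $\nu:\mc N\to\mc O$.

No operation of $\mc N$ has two inputs of the same color. So the symmetric groups act freely on the operations, and the linearization is $\Sigma$-cofibrant. For the same reason, freely adjoining a contractible complex $D$ in one color to an algebra $A$ gives an algebra of the form $A\oplus(A_1\otimes D)$, which is quasi-isomorphic to $A$. This is the usual criterion for admissibility \cite[Section 2]{Hi}. Hinich's theorem therefore applies to $\mc N$ over $\Z$.

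For a labeled algebra, $L$ is precisely the strict $\mc N$-algebra obtained from the initial one by attaching cells $e_k$ of colors $(\ell(e_k),\bar p(e_k))$. In particular, $L$ is cofibrant and each attachment is a homotopy pushout.

\begin{lemma}\label{L: realize}
A homomorphism $\alpha:E\to G_X$ determines a map $[\alpha]:[L]\to\nu^*[G_X]$ that is given by $\alpha$ on underlying complexes and is compatible with adjoining generators. For $\Lambda\subset\Lambda'$ as in Lemma \ref{L: extend}, every map $[L']\to\nu^*[G_X]$ whose restriction is homotopic to $[\alpha]$ is homotopic to $[\alpha']$ for some extension $\alpha'$ of $\alpha$.
\end{lemma}

\begin{proof}
For a family $((T_i,\bar p_i))_{i\in I}$ of colors, let $\mc J$ consist of the subsets of $I$ on which the $T_i$ are pairwise disjoint. Put $\widetilde G((T_i,\bar p_i)_i)=G(P;\mc J)$. Under a morphism of $\Phi_{\mc N}$, the preimage of a set with disjoint labels has disjoint labels. So $\widetilde G$ is a functor by Proposition \ref{P: functor}. By Lemma \ref{L: split} and Theorem \ref{T: dense}, it is a partial $\mc N$-algebra, and the inclusion $\nu^*G_X\to\widetilde G$ is a weak equivalence.

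If $x_i\in L(T_i,\bar p_i)$, then $\bigotimes_{i\in J}\alpha(x_i)\in G(P|_J)$ for each $J\in\mc J$. Hence the tensor powers of $\alpha$ define a homomorphism $L\to\widetilde G$. We let $[\alpha]$ be the composite $[L]\to[\widetilde G]\simeq\nu^*[G_X]$.

Since $L'$ is a homotopy pushout, the restriction map
\[
\Map([L'],\nu^*[G_X])\to\Map([L],\nu^*[G_X])
\]
is pulled back from the map of derived mapping spaces of complexes
\[
\Map(\Z e\oplus\Z z,I^{\bar p}C(X))\to\Map(\Z z,I^{\bar p}C(X)),
\]
where $e$ and $z$ are now free generators with $de=z$. The components of the homotopy fiber over $[\alpha]$ are therefore the chains $y$ with $dy=\alpha(z)$, modulo boundaries. An extension $\alpha'$ represents the component of $\alpha'(e)$. By Lemma \ref{L: extend}, every component is represented in this way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: span}]
(1) Let $\theta:\nu^*[G_X]\to\nu^*[G_{X'}]$ be induced by the given equivalence. We construct an increasing sequence of finitely generated labeled algebras, with compatible homomorphisms $\alpha$ to $G_X$ and $\beta$ to $G_{X'}$, such that $\theta[\alpha]$ is homotopic to $[\beta]$ at each stage. We start with no generators, so that $L$ is initial. Each step performs one task of the following two kinds.
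\begin{itemize}
\item Given a color $(T,\bar p)$ and a cohomology class of $I^{\bar p}C(X)$, adjoin a generator $e$ of that color with $de=0$. Extend $\alpha$ so that $\alpha(e)$ represents the class.
\item Given a cycle $z\in L(T,\bar p)$ such that $\alpha(z)$ bounds in $I^{\bar p}C(X)$, adjoin a generator $e$ of that color with $de=z$, and extend $\alpha$.
\end{itemize}
Lemma \ref{L: extend} supplies the extension $\alpha'$ in both cases. The restriction of $\theta[\alpha']$ is homotopic to $[\beta]$. So Lemma \ref{L: realize}, applied to $X'$, supplies an extension $\beta'$ with $[\beta']$ homotopic to $\theta[\alpha']$.

There are countably many colors and cohomology classes, and each stage has countably many cycles. A diagonal enumeration therefore performs every task that ever arises. Pass to the union.

By construction, each map $\alpha:L(T,\bar p)\to I^{\bar p}C(X)$ is a quasi-isomorphism. On cohomology we have $\beta=\theta\alpha$ at every finite stage, hence also in the union. So each $\beta:L(T,\bar p)\to I^{\bar p}C(X')$ is a quasi-isomorphism too. The hypothesis of Lemma \ref{L: E partial} holds, so $E$ is a strong partial perverse algebra. Since $E(\bar p)=\bigcup_TL(T,\bar p)$, both $\alpha$ and $\beta$ are weak equivalences.

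(2) Use the same construction over $\Q$. Lemmas \ref{L: extend} and \ref{L: realize} hold for $G_X\otimes\Q$ with the same proofs. They also hold for $B$, where one takes $\beta'(e)=y$ and uses the strict map $L\to\nu^*B$.
\end{proof}

\section{Recovering the stratified homotopy type}\label{S: links}

In this section $X$ is compact and normal. We record a codimensional perversity by its values $p_s$ on $X_s$ for $0\le s<n$, so that $\mf P=\Z^n$.

Choose a triangulation, and write $K$ also for its finite poset of simplices. For $J\subset\{0,\ldots,n\}$, let $K_J$ be the poset of increasing families $(\sigma_j)_{j\in J}$ of simplices with the interior of $\sigma_j$ in $X_j$. We write $K_j$ for $K_{\{j\}}$. Forgetting entries makes $J\mapsto|K_J|$ a contravariant diagram of finite complexes.

For $J\ne\emptyset$, this is the diagram of simplicial homotopy links of the nerve of $K$. We need two consequences of \cite[Theorems 1.2--1.4]{DW}, which apply because PL stratified pseudomanifolds are triangulable and conically stratified:
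\begin{itemize}
\item $|K_J|$ is weakly equivalent to $\Hol_J(X)$;
\item if the diagrams belonging to $X$ and $X'$ are weakly equivalent, then $X$ and $X'$ are stratified homotopy equivalent.
\end{itemize}

Below, $S^*(Y)$ denotes the $E_\infty$ algebra of integral singular cochains.

\begin{theorem}\label{T: links}
There is a functor $A\mapsto(D_J(A))_J$, depending only on $n$, from $\Alg_{\mc O}(D(\Z))$ to cubical diagrams of $E_\infty$ algebras, such that
\[
D_J([G_X])\simeq S^*(|K_J|)
\]
as diagrams in $J$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T: classify}, assuming Theorem \ref{T: links}]
Corollary \ref{C: invariance} and Theorem \ref{T: span} show that (1) implies (2), and (2) clearly implies (3). If (3) holds, then $[G_X]\simeq[G_{X'}]$. By Theorem \ref{T: links}, the two diagrams of homotopy links have equivalent diagrams of cochain algebras. By Proposition \ref{P: Mandell} in Appendix A, the diagrams of spaces are equivalent. This gives (1).
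\end{proof}

\begin{proof}[Proof of Theorem \ref{T: links}]
The idea is that a large perversity removes a stratum and a negative perversity gives cochains relative to it. Their quotient sees only a punctured neighborhood of the stratum.

\emph{The functor.} An $\mc O$-algebra is a lax symmetric monoidal functor $\Z^n\to D(\Z)$. Equivalently, it is a commutative algebra for Day convolution \cite[Section 2.2.6]{HA}, that is, a $\Z^n$-graded $E_\infty$ algebra over $\Z[t_0,\ldots,t_{n-1}]$.

Let $\widehat A_J$ be the derived completion of $A$ at the $t_s$ with $s\in J-\{n\}$. Completion at $t_s$ replaces $A$ by the cofiber of $\lim_{p_s\to-\infty}A\to A$. These completions are nested symmetric monoidal localizations, so $J\mapsto\widehat A_J$ is a cube of algebras, functorial in $A$. Let $m=\max J$, with $m=0$ for $J=\emptyset$, and put
\[
D_J(A)=\colim_{p\in\N^m\times0}\widehat A_J(p).
\]
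The sets $\N^m\times0$ are nested submonoids of $\Z^n$. Hence these colimits are $E_\infty$ algebras, functorially in $J$ and $A$.

Suppose that $A=[G_V]$ for an open $V\subset X$. By the local calculation, $A(p)$ does not change as $p_s$ varies in the range $p_s<0$ or in the range $p_s\ge n$. So the underlying complex of $D_J(A)$ is the total cofiber of the cube $T\mapsto I^{p(J,T)}C(V)$, where $T\subset J-\{n\}$ and
\begin{equation}\label{E: cube}
p(J,T)_s=\begin{cases}-1&\text{if } s\in T,\\ n&\text{if } s\notin T\text{ and }s<m,\\ 0&\text{if } s\notin T\text{ and }s\ge m.\end{cases}
\end{equation}

\emph{Passage to stars.} Let $\St\sigma$ be the open star of $\sigma$. If an open set $V$ is a union of open simplices, the derived sections of any sheaf on $V$ are the homotopy limit of its derived sections on the stars contained in $V$. By constructibility, $I^pC(\St\sigma)$ computes the stalk of $\mc I^p$ at an interior point of $\sigma$ \cite[Proposition 8.1.4]{KS}.

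Define functors from $K$ to $E_\infty$ algebras by $\mc D_J(\sigma)=D_J([G_{\St\sigma}])$. Total cofibers of finite cubes commute with limits, so $D_J([G_X])\simeq\lim_K\mc D_J$, naturally in $J$. We claim that the cube $\mc D$ has the following properties, where $j=\min J$:
\begin{enumerate}
\item[(a)] the unit $\Z\to\mc D_\emptyset$ is an equivalence;
\item[(b)] $\mc D_J$ is the right Kan extension of its restriction to $K_j$;
\item[(c)] $\mc D_{J-\{j\}}\to\mc D_J$ is an equivalence on $K_j$.
\end{enumerate}

For (a), the stalk cohomology of $\mc I^0$ lies in degree zero. At a singular point it consists of the locally constant functions on the regular part of the link. By normality, this is $\Z$.

For (b), all the perversities in \eqref{E: cube} have $p_s=n$ for $s<j$. So there is no truncation along $X^{j-1}$, and each $\mc I^{p(J,T)}$ is the derived pushforward of its restriction to $X-X^{j-1}$. Hence $\mc D_J$ is right Kan extended from $K_j\cup\cdots\cup K_n$. If $\sigma\in K_s$ with $s>j$, then $\St\sigma$ misses $X_j$. The cube \eqref{E: cube} is then constant in the direction $j$, so $\mc D_J(\sigma)=0$. This proves (b), since right Kan extension from the downward closed subset $K_j$ of $K_j\cup\cdots\cup K_n$ is extension by zero.

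For (c), let $\sigma\in K_j$. The terms of the cube with $j\in T$ are acyclic on $\St\sigma$, by the local calculation. The values $p_s$ with $s<j$ play no role on $\St\sigma$, so the remaining terms are those of $\mc D_{J-\{j\}}(\sigma)$.

\emph{Uniqueness.} Properties (a)--(c) determine a cube of functors from $K$ to $E_\infty$ algebras up to equivalence. Indeed, let $R_j$ be restriction to $K_j$ followed by right Kan extension. This is a localization functor. Regard the cube on the subsets of $\{j,\ldots,n\}$ as a map between two cubes on the subsets of $\{j+1,\ldots,n\}$. By (b) and (c), this map exhibits its target as the $R_j$-localization of its source. So the larger cube is determined by the smaller one. Descending induction on $j$, starting from (a), proves uniqueness.

\emph{Comparison with links.} Put
\[
\mc L_J(\sigma)=S^*\big(|\{(\sigma_i)\in K_J:\sigma\le\sigma_i\text{ for all }i\in J\}|\big).
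\]
Then $\mc L_\emptyset=\Z$. For $J\ne\emptyset$, the functor $\mc L_J$ is the right Kan extension of the constant functor $\Z$ along the map $K_J\to K_j\subset K$ that takes the first entry. This gives (b), and it also gives $\lim_K\mc L_J\simeq S^*(|K_J|)$, naturally in nonempty $J$. For $\sigma\in K_j$, the poset map that forgets the first entry has a left adjoint, which inserts $\sigma$. It is therefore a homotopy equivalence, which gives (c).

Hence $\mc D\simeq\mc L$. Taking limits over $K$ identifies the two diagrams on the nonempty sets $J$, which are the sets that index the homotopy links.
\end{proof}

In Theorem \ref{T: links}, then, the equivalence is one of diagrams on nonempty $J$. The remaining vertex of the cube is $D_\emptyset([G_X])\simeq S^*(X)$.

\begin{remark}\label{R: sharp}
The implication from (1) to (2) in Theorem \ref{T: classify} uses neither normality nor nilpotence. The converse can fail without either one. A degree one map from the Poincar\'e homology sphere to $S^3$ induces an equivalence $a^\#$. So does the normalization map from a $2$-sphere with two marked points to a pinched torus. In both cases Theorem \ref{T: span} gives weakly equivalent partial algebras, although the spaces are not homotopy equivalent.
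\end{remark}

\section{Appendix A - Mandell's theorem for diagrams}

\begin{proposition}\label{P: Mandell}
Let $Y$ and $Y'$ be diagrams of spaces on the same small category. Suppose that each space has finitely many components, all nilpotent and of finite type. If $S^*(Y)\simeq S^*(Y')$ as diagrams of $E_\infty$ algebras, then $Y\simeq Y'$ as diagrams.
\end{proposition}

Mandell \cite{Ma06} proves this for single spaces, using a retraction that he shows to be natural in the homotopy category. We follow his strategy and check that the retraction is coherently natural.

Let $\A=\widehat\Z\otimes\Q$, and let $W=\prod_\ell W(\overline{\mathbb F}_\ell)$ be the product of the rings of Witt vectors over all primes. For a connected nilpotent space $Y$ of finite type, let $\widehat Y$ be its finite completion. For an $E_\infty$ $\Z$-algebra $R$, put $F_Y(R)=\Map(S^*(Y),R)$. This functor preserves limits in $R$, and evaluation at points gives natural maps $Y\to F_Y(R)$.

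The map $Y\to\widehat Y$ is an equivalence on cochains with coefficients in $\widehat\Z$. So $Y\to F_Y(\widehat\Z)$ has a contractible space of extensions to $\widehat Y$, and we obtain a coherently natural map $\widehat Y\to F_Y(\widehat\Z)$. We use the following results of \cite[Section 1]{Ma06}:
\begin{itemize}
\item the composite $\widehat Y\to F_Y(W)$ is an equivalence;
\item the map $Y\to F_Y(\Q)$ and the composite $s:\widehat Y\to F_Y(\A)$ are rationalizations, so that the arithmetic square gives $Y\simeq F_Y(\Q)\times_{F_Y(\A)}\widehat Y$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{P: Mandell}]
Suppose first that all the spaces are connected. Let the group $\Z$ act on $W$ through the Frobenius. The Frobenius minus the identity is surjective with kernel $\widehat\Z$. So the homotopy fixed points of $W$ and $W\otimes\Q$ are $\widehat\Z$ and $\A$. The left square below is equivariant, with the trivial action on its left column. Taking homotopy fixed points gives the right square.
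\[
\begin{CD}
\widehat Y@>\simeq>>F_Y(W)\\
@VsVV@VVV\\
F_Y(\A)@>>>F_Y(W\otimes\Q)
\end{CD}
\qquad\qquad
\begin{CD}
\widehat Y^{S^1}@>\simeq>>F_Y(\widehat\Z)\\
@VVV@VVV\\
F_Y(\A)^{S^1}@>>>F_Y(\A)
\end{CD}
\]

The bottom map on the right is induced by a map of $\A$-algebras $\A^{S^1}\to\A$. Since $\A$ contains $\Q$, the source is the free $E_\infty$ $\A$-algebra on a class of degree one. As $H^1(\A)=0$, this map is homotopic to evaluation at the base point. Fix one such homotopy; it does not depend on $Y$. It identifies $F_Y(\widehat\Z)\to F_Y(\A)$, coherently in $Y$, with the composite
\[
F_Y(\widehat\Z)\to F_Y(W)\simeq\widehat Y\xrightarrow{s}F_Y(\A).
\]
We therefore obtain a coherently natural map
\[
r:F_Y(\Z)\simeq F_Y(\Q)\times_{F_Y(\A)}F_Y(\widehat\Z)\to F_Y(\Q)\times_{F_Y(\A)}\widehat Y\simeq Y.
\]
Its composite with $Y\to F_Y(W)$ is the map induced by $\Z\to W$.

An equivalence of the cochain diagrams now gives a map of diagrams
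\[
Y\to F_Y(\Z)\simeq F_{Y'}(\Z)\xrightarrow{r}Y'.
\]
At each object, its composite with the completion $Y'\to F_{Y'}(W)$ is the completion $Y\to F_Y(W)$ followed by an equivalence. So it is an isomorphism on homology modulo every prime. The spaces have finite type, so it is an isomorphism on integral homology. They are nilpotent, so it is a weak equivalence.

In general, the components of a space in the diagram correspond to the ring homomorphisms $H^0\to\Z$. The given equivalence therefore identifies the diagrams $\pi_0Y$ and $\pi_0Y'$. The components form two diagrams of connected spaces on the category of elements of this diagram of sets. Their cochain algebras are obtained functorially by inverting the corresponding idempotents, so these cochain diagrams are equivalent as well. Apply the connected case and take disjoint unions.
\end{proof}

\end{document}
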